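\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{assumptionalt}{Assumption}
\newenvironment{assumption}[1]{\renewcommand\theassumptionalt{#1}\assumptionalt}{\endassumptionalt}

\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathscr F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Exact recovery of the diffusivity\\ in the stochastic heat equation with multiplicative noise from local measurements}
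\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jan\'ak and Rei\ss\ estimate the diffusivity of a stochastic heat equation with multiplicative noise at rate $\delta$ from a local measurement of spatial resolution $\delta$. We show that the same continuous-time data determine the diffusivity without error when the noise level varies. If the unknown squared noise function is of class $C^3$, this holds at every fixed resolution and for every time horizon. If it is $C^3$ off a closed countable set, it holds with probability tending to one as $\delta\to0$. The known mixed normal limit can thus be replaced by zero, except on the event that the noise level at the observation point is constant. The proofs combine a model-free recursion for iterated quadratic covariations with a covariation formula for nonlinear functionals of the solution.
\end{abstract}

\section{Introduction}

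The problem studied here is to recover the diffusivity $\theta>0$ of the stochastic heat equation
\begin{equation}\label{eq:spde}
\begin{cases}
dX(t)=\theta\Delta X(t)\,dt+\sigma(X(t))\,dW(t), & 0<t\le T,\\
X(0)=X_0,\qquad X(t)|_{\partial\Lambda}=0,
\end{cases}
\end{equation}
from spatially averaged data. The domain $\Lambda\subset\R$ is a bounded open interval, $dW/dt$ is space-time white noise, and both $X_0$ and $\sigma:\R\to[0,\infty)$ are unknown.

With unlimited spatial resolution, $\theta$ can be found exactly in finite time. One may use all Fourier modes, as Huebner and Rozovskii \cite{HR} do for additive noise, or power variations of point values, as Posp\'i\v{s}il and Tribe \cite{PT} do for multiplicative noise. Recent extensions of the second method are given in \cite{OT,LHY}.

Altmeyer and Rei\ss\ \cite{AR} model a finite resolution $\delta$ by testing $X(t)$ against a kernel of width $\delta$ and against its Laplacian. For additive noise they obtain the rate $\delta$, which is minimax optimal in that case \cite{AR,ATW}. The same rate has been established for semilinear equations \cite{ACP} and for Burgers equations \cite{JP}. For equation \eqref{eq:spde}, Jan\'ak and Rei\ss\ \cite{JR} prove central limit theorems with rate $\delta$ for three estimators. They lower the asymptotic variance by weighting with the observed spot volatility. To our knowledge their limit theorem, recalled in \eqref{eq:JR}, is the best result available for this model.

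We ask whether multiplicative noise permits more than a smaller variance, and find that it permits zero error. Suppose that $\sigma^2$ is of class $C^3$ and not constant on any interval, and that the noise does not vanish initially. Theorem \ref{thm:fixed} then gives an estimator with
\[
\PP(\theta^\circ_\delta=\theta)=1\qquad\text{for every }\delta\in(0,1)\text{ and every }T>0 .
\]
It uses the data of \cite{JR} and the kernel, but neither $\sigma$ nor $X_0$. Theorem \ref{thm:median} allows $\sigma^2$ to have countably many singular points. Theorem \ref{thm:clt} combines our method with that of \cite{JR} and multiplies their limit by the indicator of the event that the noise level at the observation point is constant in time. We need more regularity of $\sigma$ and of the kernel than \cite{JR}, but the kernel and all noise functions simulated there are covered.

The idea is to iterate. The spot volatility of a local measurement is a nonlinear functional of $X(t)$, so it has its own quadratic variation, which is another such functional. A particular linear combination of iterated covariations cancels all second derivatives of $\sigma^2$ and generates the moments of a measure on $\R^2$. This measure resolves positions inside the support of the kernel. Arbitrarily high spatial frequencies become observable, and their relaxation time reveals $\theta$.

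Several ingredients have antecedents. That a state-dependent quadratic variation is a noiseless observation of a hidden state is known in filtering \cite{CKX}, and iterating it resembles the use of iterated Lie derivatives in nonlinear observability \cite{HK}. We use covariations in the regularised form of Russo and Vallois \cite{RV}. Freezing the noise coefficient shortly before an increment is a device from \cite{PT} and \cite[Proposition 5.7]{JR}. For additive noise, the form of our covariation formula is suggested by the It\^o formulas of \cite{Z,Be}. We have not found the moment recursion or the exact recovery in the literature.

Section \ref{sec:model} fixes the setting and Section \ref{sec:main} contains the estimators and the theorems. Section \ref{sec:ex} gives examples and describes the limits of the method. The proofs are in Section \ref{sec:proofs}. They use a covariation formula for general stochastic convolutions, which is proved independently in Section \ref{sec:cov}.

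\section{The model}\label{sec:model}

\subsection{Notation}

The space $L^2(\Lambda)$ carries the scalar product $\langle u,v\rangle=\int_\Lambda u\bar v\,dx$ and the norm $\|\cdot\|$; test functions may be complex. The norm of $L^p(\PP)$ is $\|\cdot\|_p$, and $|A|$ is the Lebesgue measure of a set $A$. The symbol $\lesssim$ stands for an inequality up to a constant factor. Time increments are written $\nabla_\tau F(t)=F(t+\tau)-F(t)$. Stable convergence on an event means stable convergence after multiplication by its indicator. The Dirichlet semigroup generated by $\theta\Delta$ is $S(t)$, and $p_t(x,y)$ is its kernel.

\subsection{The stochastic heat equation}

Let $W$ be a cylindrical Brownian motion on $L^2(\Lambda)$ for a filtration $(\F_t)$ satisfying the usual conditions, and let $X_0\in C(\bar\Lambda)$ be deterministic. The next two assumptions are always in force.

\begin{assumption}{(S)}
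The noise function $\sigma$ is nonnegative and continuous on $\R$.
\end{assumption}

\begin{assumption}{(X)}
The field $X$ is adapted and continuous on $[0,T]\times\bar\Lambda$, and for all real $z\in H^1_0(\Lambda)\cap H^2(\Lambda)$
\[
\langle X(t),z\rangle=\langle X_0,z\rangle+\theta\int_0^t\langle X(s),\Delta z\rangle\,ds+\int_0^t\langle\sigma(X(s))z,dW(s)\rangle .
\]
\end{assumption}

Uniqueness of the solution is not required. For $x\in\Lambda$ consider the event
\[
G(x)=\{t\mapsto\sigma(X(t,x))\text{ is not constant on }[0,T]\}.
\]
We call $\sigma$ \emph{strictly multiplicative} if it is not equal to a positive constant on any interval of positive length. In that case Lemma \ref{lem:atoms} shows
\begin{equation}\label{eq:G}
G(x)=\Big\{\max_{0\le t\le T}\sigma(X(t,x))>0\Big\}\quad\text{up to a null set.}
\end{equation}

\subsection{The observation scheme}

Fix $x_0\in\Lambda$ and a known real kernel $K\in H^2(\R)$, $K\not\equiv0$, with compact support in $\Lambda-x_0$. For $\delta\in(0,1)$ put $K_{\delta,x_0}(x)=\delta^{-1/2}K((x-x_0)/\delta)$. As in \cite{JR}, the data are the two paths
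\[
X_{\delta,x_0}(t)=\langle X(t),K_{\delta,x_0}\rangle,\qquad
X^\Delta_{\delta,x_0}(t)=\langle X(t),\Delta K_{\delta,x_0}\rangle,\qquad 0\le t\le T.
\]
We abbreviate
\[
k=K_{\delta,x_0},\qquad \ell=\delta^2\Delta K_{\delta,x_0},\qquad Q_\delta(t)=\|\sigma(X(t))k\|^2 .
\]
The process $Q_\delta$ is observed, being the derivative of the quadratic variation of $X_{\delta,x_0}$. Our third standing assumption holds for every $K\in H^3(\R)$ and for every $C^1$ spline.

\begin{assumption}{(K)}
There are points $\min\supp K=y_1<\dots<y_L=\max\supp K$ such that $K''$ is bounded and absolutely continuous on each $(y_i,y_{i+1})$.
\end{assumption}

\section{Estimation methods and main results}\label{sec:main}

\subsection{Iterated covariations}

For $t\in(0,T)$ let $I_\nu(t)$ be the closure of the dyadic interval $[i2^{-\nu}T,(i+1)2^{-\nu}T)$ containing $t$. For $h\in\N$ and sequences $F=(F_n)$, $\tilde F=(\tilde F_n)$ of Borel functions on $(0,T)$ define the spot covariation
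\begin{equation}\label{eq:Gamma}
\Gamma_h(F,\tilde F)(t)=\lim_{\nu\to\infty}\lim_{n\to\infty}\frac{4^n}{|I_\nu(t)|}\int_{I_\nu(t)}\nabla_{h4^{-n}}F_n(s)\,\overline{\nabla_{h4^{-n}}\tilde F_n(s)}\,ds .
\end{equation}
An integral or a limit in \eqref{eq:Gamma} that does not exist in $\mathbb C$ is set to zero. The value at $t$ depends only on the functions near $t$. For single functions, regarded as constant sequences, we write $\Gamma=\Gamma_1$.

\begin{definition}
For $\alpha\in\N_0$ let $V^\alpha=X_{\delta,x_0}+\alpha\delta^2X^\Delta_{\delta,x_0}$. Set $M^\alpha_0=\Gamma(V^\alpha,V^\alpha)$, $M^\alpha_1=\Gamma(V^\alpha,M_0^\alpha)$ and
\begin{equation}\label{eq:rec}
M^\alpha_{m+2}=(m+1)\,\Gamma(M^\alpha_0,M^\alpha_m)-m\,\Gamma(V^\alpha,M^\alpha_{m+1}),\qquad m\ge0 .
\end{equation}
Define $M_{m,0},\dots,M_{m,m+2}$ by the interpolation conditions
\[
M_m^\alpha=\sum_{j=0}^{m+2}\binom{m+2}{j}\alpha^jM_{m,j},\qquad\alpha=0,\dots,m+2 .
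\]
Let $\mu_t$ be the compactly supported finite measure on $\R^2$ with
\[
\int z_1^{m-j}z_2^j\,\mu_t(dz)=M_{m,j}(t),\qquad 0\le j\le m<\infty,
\]
and put $\mu_t=0$ if there is none.
\end{definition}

By the Weierstrass theorem there is at most one such measure. The measures of mass at most $R$ on the closed ball of radius $R$ form a weakly compact set, on which the moment map is continuous and injective. Hence $\mu_t$ is a Borel function of $t$ and the data, and so are all statistics below.

Call a closed interval $J\subseteq\R$ \emph{admissible} if $\sigma^2=g$ on $J$ for some $g\in C^3(\R)$. Let $O_J$ be the random open set of all $t\in(0,T)$ such that $X$ takes values in $J$ on a neighbourhood of $\{t\}\times\supp k$.

\begin{proposition}\label{prop:moments}
Let $J$ be admissible and $\delta\in(0,1)$. Almost surely, for all $t\in O_J$ and $m,\alpha\in\N_0$,
\begin{equation}\label{eq:moments}
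M^\alpha_m(t)=\int_\Lambda g(X(t,x))\,g'(X(t,x))^m\,(k(x)+\alpha\ell(x))^{m+2}\,dx,
\end{equation}
and $\mu_t$ is the image of the measure $g(X(t,x))k(x)^2dx$ under the map
\[
x\mapsto g'(X(t,x))\,\big(k(x),\ell(x)\big).
\]
\end{proposition}

\begin{proof}
See Section \ref{sec:proofmoments}.
\end{proof}

\subsection{The fixed resolution estimator}

In the ratio of the two coordinates of this map the unknown factor $g'(X(t,x))$ cancels. What remains is $\rho((x-x_0)/\delta)$ with the known function
\[
\rho=K''/K\quad\text{on}\quad \mathcal U=\{K\ne0\}\setminus\{y_1,\dots,y_L\}.
\]
So $\rho$ can serve as a spatial coordinate. It need not be injective, and we reparametrise it to have unit speed on its slowest branch.

\begin{lemma}\label{lem:kernel}
There are a Borel set $B\subseteq\R$, a Borel function $H:\R\to\R$ and a point $y_*\in\supp K$, depending only on $K$, with the following properties.
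\begin{itemize}
\item[(i)] At each point of $E=\{y\in\mathcal U:\rho(y)\in B\}$ the function $H\circ\rho$ is differentiable with $|(H\circ\rho)'|\ge1$.
\item[(ii)] The set $E_*=\{y\in E:|(H\circ\rho)'(y)|=1\}$ meets every neighbourhood of $y_*$ in a set of positive measure.
\end{itemize}
\end{lemma}

The lemma is proved in Section \ref{sec:proofosc}. For the usual bump kernel one can take $H(\rho(y))=|y|$ and $y_*=0$, see Example \ref{ex:kernel}. Fix $B$, $H$ and $y_*$ from now on.

\begin{definition}
For $q\in\{1,2\}$ let $U_q=(U_{q,n})_{n\ge1}$ be given by
\[
U_{q,n}(t)=\int_{\{z_1\neq0\}}z_1^q\,\one_B(z_2/z_1)\exp\big(\mathrm i\,2^n\delta H(z_2/z_1)\big)\,\mu_t(dz),
\]
and put $C_h=\Gamma_h(U_1,U_1)+\Gamma_h(U_2,U_2)$. The \emph{spot diffusivity} and the \emph{fixed resolution estimator} are the extended real numbers
\[
\Theta_\delta(t)=\limsup_{h\to\infty}\Big(-\frac1h\log|C_{h+1}(t)-C_h(t)|\Big),\qquad
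\theta^\circ_\delta=\inf_{t\in(0,T)\cap\mathbb Q}\Theta_\delta(t).
\]
\end{definition}

The process $U_{q,n}$ is a local Fourier coefficient of $(gg'^q)(X(t))$ at a frequency of order $2^n$, and $\Theta_\delta(t)$ measures how fast it decorrelates. Two values of $q$ are used because one of the functions $gg'^q$ may be constant.

\begin{assumption}{(S1)}
Almost surely, all values of $X$ lie in a deterministic admissible interval $J$.
\end{assumption}

This holds with $J=\R$ if $\sigma^2\in C^3(\R)$. Our first main result involves no asymptotics.

\begin{theorem}\label{thm:fixed}
Under Assumption (S1), for every $\delta\in(0,1)$ we have $\theta_\delta^\circ\ge\theta$ almost surely and
\[
\theta^\circ_\delta=\theta\quad\text{almost surely on }G(x_0+\delta y_*).
\]
If moreover $\sigma$ is strictly multiplicative and $\sigma(X_0(x_0+\delta y_*))>0$, then $\PP(\theta_\delta^\circ=\theta)=1$.
\end{theorem}

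\begin{proof}
See Section \ref{sec:proofmain}.
\end{proof}

In the last situation the laws of the data for two different diffusivities are therefore mutually singular, even if the noise functions and initial conditions differ as well.

\subsection{The median estimator}

Noise functions such as $|u|^{0.8}$ are not smooth at isolated points. We allow for this as follows.

\begin{assumption}{(S2)}
There is a closed countable set $\mathcal N\subset\R$ such that $\sigma^2$ is of class $C^3$ on $\R\setminus\mathcal N$.
\end{assumption}

The set $\mathcal N$ need not be known. We have no control of $\Theta_\delta(t)$ while $X(t,\cdot)$ meets $\mathcal N$ on $\supp k$, so we replace the infimum by a weighted median.

\begin{definition}
With the weights $\kappa_\delta(t)=\min(Q_\delta(t),\delta|M_2^0(t)|)$, the \emph{median estimator} is
\[
\bar\theta_\delta=\inf\Big\{c\in\R:\int_0^T\kappa_\delta(t)\one(\Theta_\delta(t)\le c)\,dt>\frac12\int_0^T\kappa_\delta(t)\,dt\Big\}
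\]
if this number is finite, and $\bar\theta_\delta=0$ otherwise.
\end{definition}

\begin{theorem}\label{thm:median}
Under Assumption (S2),
\[
\PP\big(G(x_0)\cap\{\bar\theta_\delta\neq\theta\}\big)\to0\qquad\text{as }\delta\to0 .
\]
\end{theorem}

\begin{proof}
See Section \ref{sec:proofmain}.
\end{proof}

\subsection{The combined estimator}

To compare with \cite{JR}, we recall the hypotheses used there.

\begin{assumption}{(H)}
The filtration is the augmented filtration of $W$, and the solution $X$ is unique. For some $\beta_\sigma,\beta_t,\beta_x\in(0,1]$ the function $\sigma$ is $\beta_\sigma$-H\"older continuous on $\R$ and $\|X(t,x)-X(s,y)\|_2\lesssim|t-s|^{\beta_t}+|x-y|^{\beta_x}$.
\end{assumption}

Let $\eps_\delta>0$ tend to zero more slowly than every positive power of $\delta$, and put $T^\star=\int_0^T\one(\sigma(X(t,x_0))\ne0)\,dt$. The stabilised multiplicative noise estimator of \cite{JR} is
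\[
\theta^\star_\delta=\int_0^T\frac{X^\Delta_{\delta,x_0}(t)}{Q_\delta(t)+\eps_\delta^2}\,dX_{\delta,x_0}(t)\bigg/\int_0^T\frac{X^\Delta_{\delta,x_0}(t)^2}{Q_\delta(t)+\eps_\delta^2}\,dt .
\]
By \cite[Theorem 3.8]{JR}, under Assumption (H) and on $\{T^\star>0\}$,
\begin{equation}\label{eq:JR}
\delta^{-1}(\theta^\star_\delta-\theta)\xrightarrow{stably}\Sigma^{1/2}Z,\qquad
\Sigma=\frac{2\theta\|K\|^2_{L^2(\R)}}{T^\star\|K'\|^2_{L^2(\R)}},
\end{equation}
with $Z\sim N(0,1)$ independent of $\F_T$. We keep this estimator only when the observed noise level is nearly constant.

\begin{definition}
Let $\mathcal V_\delta=\int_0^T\int_0^T|Q_\delta(t)^{1/2}-Q_\delta(s)^{1/2}|\,ds\,dt$. The \emph{combined estimator} is $\check\theta_\delta=\bar\theta_\delta$ if $\mathcal V_\delta>\eps_\delta$, and $\check\theta_\delta=\theta^\star_\delta$ otherwise.
\end{definition}

\begin{theorem}\label{thm:clt}
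Under Assumptions (S2) and (H), as $\delta\to0$,
\[
\delta^{-1}(\check\theta_\delta-\theta)\xrightarrow{stably}\one_{G(x_0)^c}\,\Sigma^{1/2}Z\qquad\text{on }\{T^\star>0\},
\]
and $\PP(G(x_0)\cap\{\check\theta_\delta\ne\theta\})\to0$. If $\sigma$ is strictly multiplicative, then
\[
\PP(T^\star>0,\ \check\theta_\delta\neq\theta)\to0 .
\]
\end{theorem}

\begin{proof}
See Section \ref{sec:proofmain}.
\end{proof}

For strictly multiplicative noise the error thus vanishes, with probability tending to one, on the entire event on which \eqref{eq:JR} is stated.

\section{Examples and limitations}\label{sec:ex}

\begin{example}\label{ex:kernel}
The simulations in \cite{JR} use a multiple of $K(y)=\exp(-10/(1-y^2))\one(|y|<1)$. With $z=(1-y^2)^{-1}$ one finds $\rho=400z^4-480z^3+60z^2$, which increases strictly in $|y|$ from $-20$ to $\infty$. We may take $B=(-20,\infty)$, $H(\rho(y))=|y|$ and $y_*=0$. By \eqref{eq:Ch} below, $C_h(t)$ is then proportional to $1-e^{-\theta h}$. No limit in $h$ is needed: for $t\in O_J$ with $C_1(t)>0$,
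\[
\theta=\log\frac{C_1(t)}{C_2(t)-C_1(t)} .
\]
\end{example}

\begin{example}
For the parabolic Anderson model, $g(u)=u^2$, the measure $\mu_t$ lives on the plane curve $x\mapsto2X(t,x)(k(x),\ell(x))$. The direction of a point of this curve encodes its position $x$, up to the symmetries of $\rho$, and its distance from the origin encodes $|X(t,x)|$. Theorem \ref{thm:fixed} also applies to super-Brownian motion ($g(u)=u$, $J=[0,\infty)$) and to Wright--Fisher noise ($g(u)=u(1-u)$, $J=[0,1]$).
\end{example}

\begin{example}
The nonconstant noise functions simulated in \cite{JR} are $0.2|u|^{0.8}+0.01$ and $10e^{-10|u-2|}+10e^{-10|u-4|}$. Both are positive and strictly multiplicative, and they satisfy (S2) with $\mathcal N=\{0\}$ and $\mathcal N=\{2,4\}$. Hence $\PP(\bar\theta_\delta=\theta)\to1$ in both cases.
\end{example}

Some variation of the noise level is necessary. For additive noise, the lower bounds of \cite{AR,ATW} concern rates, and the following elementary statement rules out exact recovery at fixed resolution. It is proved in Section \ref{sec:proofmain}.

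\begin{proposition}\label{prop:additive}
Let $\sigma$ be a positive constant and $K\in H^4(\R)$, and fix $X_0$ and $\delta$. Any estimator equals $\theta$ with positive probability for at most countably many values of $\theta$.
\end{proposition}

The method has three limitations. It requires knowledge of $K$ and $\delta$. It says nothing about noise functions that are nowhere smooth, for which \eqref{eq:JR} remains the best result we know. Finally, it makes full use of noise-free observation in continuous time, since it takes infinitely many successive covariations. We prove no rate for discretely sampled data and do not propose the estimators for numerical use.

\section{Proofs}\label{sec:proofs}

For a bounded predictable field $v$ on $[0,T]\times\Lambda$ we write
\begin{equation}\label{eq:Y}
Y^v(t,x)=S(t)X_0(x)+\int_0^t\!\int_\Lambda p_{t-r}(x,y)v(r,y)\,W(dr,dy).
\end{equation}
By the standard estimates of \cite[Chapter 3]{W}, this field has a continuous version on $(0,T]\times\Lambda$, and for each $a>0$
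\begin{equation}\label{eq:holder}
\|Y^v(t,x)-Y^v(s,y)\|_4\lesssim|t-s|^{1/4}+|x-y|^{1/2},\qquad s,t\in[a,T],\ x,y\in\Lambda .
\end{equation}
For $R\in\N$ let $\Omega_R=\{\max|X|\le R\}$ and $v_R=\sigma(\max(-R,\min(X,R)))$.

\subsection{Localisation}

\begin{lemma}\label{lem:compare}
Almost surely on $\{v=\sigma(X)\text{ on }[0,T]\times\Lambda\}$ we have $Y^v=X$ on $(0,T]\times\Lambda$.
\end{lemma}

\begin{proof}
Let $e$ be a Dirichlet eigenfunction with $\theta\Delta e=-\lambda e$. Then $\xi=\langle X-Y^v,e\rangle$ solves $d\xi=-\lambda\xi\,dt+\langle(\sigma(X)-v)e,dW\rangle$ with $\xi(0)=0$. On the given event the local martingale has zero quadratic variation, so $\xi=0$. Completeness of the eigenfunctions and continuity give the claim.
\end{proof}

\begin{lemma}\label{lem:atoms}
If $t\in(0,T]$, $x\in\Lambda$ and $\sigma(u)>0$, then $\PP(X(t,x)=u)=0$. Moreover, \eqref{eq:G} holds for strictly multiplicative $\sigma$.
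\end{lemma}

\begin{proof}
Let $v=v_R$ and $0<\eta<t$. Write
\[
Y^v(t,x)=A_\eta+v(t-\eta,x)Z_\eta+e_\eta,\qquad Z_\eta=\int_{t-\eta}^t\int_\Lambda p_{t-r}(x,y)\,W(dr,dy),
\]
where $A_\eta=\E[Y^v(t,x)\,|\,\F_{t-\eta}]$. The variable $Z_\eta$ is Gaussian and independent of $\F_{t-\eta}$, with variance of exact order $\eta^{1/2}$. Since $v$ is bounded and continuous, It\^o's isometry gives $\|e_\eta\|_2=o(\eta^{1/4})$. Put $c=\sigma(u)/2$ and let $\eps>0$. By Lemma \ref{lem:compare},
\begin{align*}
\PP(\Omega_R,\,X(t,x)=u)&\le\PP(|v(t-\eta,x)-v(t,x)|>c)+\PP(|e_\eta|>\eps\eta^{1/4})\\
&\quad+\PP\big(v(t-\eta,x)\ge c,\ |A_\eta+v(t-\eta,x)Z_\eta-u|\le\eps\eta^{1/4}\big).
\end{align*}
The first two terms vanish as $\eta\to0$. Conditioning on $\F_{t-\eta}$ bounds the third by a multiple of $\eps/c$. Now let $\eps\to0$ and $R\to\infty$.

In \eqref{eq:G} the inclusion $\subseteq$ is clear. On the difference of the two events, $\sigma$ is a positive constant on the range of $X(\cdot,x)$. This range is then a single point, so $X(T,x)=X_0(x)$ and $\sigma(X_0(x))>0$. By the first part this has probability zero.
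\end{proof}

\subsection{Covariations of the observed functionals}\label{sec:proofmoments}

\begin{proposition}\label{prop:local}
Let $J$ be admissible, $h\in\N$ and $f_1,f_2\in C^2(\R)$. For $i=1,2$ let $(\phi_{i,n})_n$ be a deterministic bounded sequence in $L^2(\Lambda)$ vanishing outside $\supp k$, and put
\[
F_{i,n}(t)=\int_\Lambda f_i(X(t))\phi_{i,n}\,dx,\qquad w_{i,n}(t)=(\sigma f_i')(X(t))\phi_{i,n}.
\]
Almost surely, for every closed dyadic interval $I\subset O_J$, as $n\to\infty$,
\[
4^n\int_I\nabla_{h4^{-n}}F_{1,n}\,\overline{\nabla_{h4^{-n}}F_{2,n}}\,dt-\int_I\int_0^h\langle S(r4^{-n})w_{1,n}(t),w_{2,n}(t)\rangle\,dr\,dt\to0 .
\]
\end{proposition}

\begin{proof}
Fix $I$, rationals $0<a<b<T$ with $I\subset(a,b)$, and $R\in\N$. Let
\[
P=[a,b]\times\{y\in\Lambda:\operatorname{dist}(y,\supp k)\le1/R\},\qquad\Omega'=\Omega_R\cap\{X(P)\subseteq J\}.
\]
By compactness, countably many such events cover $\{I\subset O_J\}$. It thus suffices to argue on $\Omega'$, and we may assume $J\cap[-R,R]\ne\emptyset$.

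Let $\pi$ be the nearest point projection onto $J\cap[-R,R]$. The function $\sigma\circ\pi=(g\circ\pi)^{1/2}$ is bounded and $1/2$-H\"older continuous. Define $v=\sigma(\pi(Y^{v_R}))$ on $P$ and $v=v_R$ elsewhere. Then $v$ satisfies condition \eqref{eq:V} of Theorem \ref{thm:cov} with $D=\supp k$. Indeed, for $|x-y|\le1/R$ this follows from \eqref{eq:holder}, and for $|x-y|>1/R$ from boundedness.

On $\Omega'$, Lemma \ref{lem:compare} gives $Y^{v_R}=X$, hence $v=\sigma(X)$, and then $Y^v=X$. We may also cut off $f_1,f_2$ outside $[-R-1,R+1]$. By Theorem \ref{thm:cov} with $\tau=h4^{-n}$, the expression in the proposition agrees on $\Omega'$ with a random variable of $L^1(\PP)$-norm $O(4^{-n/32})$. These norms are summable, which gives almost sure convergence.
\end{proof}

For real $\phi_1,\phi_2$ not depending on $n$, the strong continuity of $S$ and the continuity of $X$ yield, almost surely for all $t\in O_J$,
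\begin{equation}\label{eq:carre}
\Gamma\big(\langle f_1(X),\phi_1\rangle,\langle f_2(X),\phi_2\rangle\big)(t)=\big\langle(gf_1'f_2')(X(t)),\phi_1\phi_2\big\rangle .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
Put $\phi=k+\alpha\ell$, which is bounded by Assumption (K). Then $V^\alpha=\langle X,\phi\rangle$. Since $O_J$ is open and $\Gamma$ is local in time, \eqref{eq:carre} applies to any processes that agree with the stated functionals on $O_J$. This gives \eqref{eq:moments} for $m=0$ and then for $m=1$.

Suppose that \eqref{eq:moments} holds up to the index $m+1$. The functions $gg'^m$ and $gg'^{m+1}$ are of class $C^2$, so on $O_J$
\begin{align*}
\Gamma(M_0^\alpha,M_m^\alpha)&=\big\langle\big(gg'^{m+2}+m\,g^2g'^mg''\big)(X),\phi^{m+4}\big\rangle,\\
\Gamma(V^\alpha,M_{m+1}^\alpha)&=\big\langle\big(gg'^{m+2}+(m+1)\,g^2g'^mg''\big)(X),\phi^{m+4}\big\rangle .
\end{align*}
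In the combination \eqref{eq:rec} the terms containing $g''$ cancel, and \eqref{eq:moments} follows for $m+2$. Only countably many null sets have been discarded.

Comparing coefficients in $\alpha$ gives
\[
M_{m,j}(t)=\int_\Lambda\big(g'(X(t))k\big)^{m-j}\big(g'(X(t))\ell\big)^j\,g(X(t))k^2\,dx,\qquad 0\le j\le m .
\]
These are the moments of the asserted image measure, which is finite and has compact support.
\end{proof}

\subsection{Oscillating test functions}\label{sec:proofosc}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
The function $\rho$ is locally absolutely continuous on the open set $\mathcal U$. Let $E_0\subseteq\mathcal U$ be the Borel set on which $\rho'$ exists and is not zero.

We first show $|E_0|>0$. On $(y_1,y_2)$ the function $KK''-K'^2$ is absolutely continuous, and it tends to zero at $y_1$. Its derivative $KK'''-K'K''$ equals $K^2\rho'$ almost everywhere on $\{K\ne0\}$. It vanishes almost everywhere on $\{K=0\}$, because $K'$ does. If $|E_0|=0$, then $KK''=K'^2$ on $(y_1,y_2)$. Thus $K'/K$ is constant on each component of the nonempty set $\{K\neq0\}\cap(y_1,y_2)$. On such a component $K$ is a nonzero multiple of an exponential, although it vanishes at the left endpoint. This is a contradiction.

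We use the area formula for locally absolutely continuous functions \cite[Chapter 3]{L}: for Borel $u\ge0$,
\[
\int_{\mathcal U}u(y)|\rho'(y)|\,dy=\int_\R\ \sum_{y\in\mathcal U:\,\rho(y)=z}u(y)\,dz,
\]
where the sum is Lebesgue measurable in $z$. It implies that $\rho$ maps Borel sets to measurable sets and null sets to null sets, that $|\rho(\mathcal U\setminus E_0)|=0$ and that $|\rho(E_0)|>0$. Set
\[
\chi(z)=\sup\{1/|\rho'(y)|:y\in E_0,\ \rho(y)=z\},\qquad\sup\emptyset=0 .
\]
For $c\ge0$ the set $\{\chi>c\}$ is the image of a Borel set, so $\chi$ is measurable. The choice $u=\one_{E_0}/|\rho'|$ shows that the sum of the numbers under the supremum has the finite integral $|E_0|$. Hence $\chi\in L^1(\R)$, and the supremum is attained for almost every $z\in\rho(E_0)$.

Put $H(z)=\int_{-\infty}^z\chi$. Choose a Borel set $B\subseteq\rho(E_0)\setminus\rho(\mathcal U\setminus E_0)$ of positive measure on which the supremum is attained and $H'=\chi$. Then $E\subseteq E_0$, and the chain rule gives $|(H\circ\rho)'|=\chi(\rho)|\rho'|\ge1$ on $E$. Since $\rho(E_*)=B$, the Borel set $E_*$ is not null. Any density point $y_*$ of $E_*$ satisfies (ii).
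\end{proof}

The next lemma is the familiar semiclassical computation for a WKB state, see e.g.\ \cite{LP}. We include a proof because our phase has little regularity.

\begin{lemma}\label{lem:wkb}
Let $u\in L^2(\Lambda)$, and let $\Phi:\R\to\R$ be Borel and differentiable at almost every point of $\{u\neq0\}$. Then for $r>0$
\[
\lim_{\lambda\to\infty}\big\langle S(r\lambda^{-2})(ue^{\mathrm i\lambda\Phi}),ue^{\mathrm i\lambda\Phi}\big\rangle=\int_{\{u\ne0\}}|u|^2e^{-\theta r\Phi'^2}\,dx .
\]
\end{lemma}

\begin{proof}
Extend $u$ and the heat kernel by zero outside $\Lambda$. The scalar product equals
\[
\int_\Lambda\int_\R\lambda^{-1}p_{r\lambda^{-2}}(x,x+z/\lambda)\,u(x+z/\lambda)\overline{u(x)}\,e^{\mathrm i\lambda(\Phi(x+z/\lambda)-\Phi(x))}\,dz\,dx .
\]
The rescaled kernel is bounded by the $N(0,2\theta r)$-density $\gamma(z)$ and converges to it pointwise. Replacing $u(x+z/\lambda)$ by $u(x)$ changes the integral by at most $\|u\|\int\gamma(z)\|u(\cdot+z/\lambda)-u\|\,dz$, which tends to zero. After this replacement, dominated convergence gives the limit $\int|u(x)|^2\int\gamma(z)e^{\mathrm iz\Phi'(x)}\,dz\,dx$.
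\end{proof}

\begin{proposition}\label{prop:spot}
Let $J$ be admissible and $\delta\in(0,1)$. Almost surely, for all $t\in O_J$, we have $\Theta_\delta(t)\ge\theta$, with equality if $(gg')(X(t,x_0+\delta y_*))\ne0$.
\end{proposition}

\begin{proof}
Let $f_q=gg'^q$ and $E^\delta=x_0+\delta E$. Put $\Phi(x)=\delta H(\rho((x-x_0)/\delta))$ on $x_0+\delta\,\mathcal U$ and $\Phi=0$ elsewhere. By Proposition \ref{prop:moments},
\[
U_{q,n}(t)=\int_{E^\delta}f_q(X(t,x))\,k(x)^{q+2}e^{\mathrm i2^n\Phi(x)}\,dx,\qquad t\in O_J .
\]
Apply Proposition \ref{prop:local} to the test functions $\one_{E^\delta}k^{q+2}e^{\mathrm i2^n\Phi}$. Then use Lemma \ref{lem:wkb} pathwise with $u=(\sigma f_q')(X(t))\one_{E^\delta}k^{q+2}$, and dominated convergence in $(r,t)$. The resulting integrand is continuous in $t$, so the outer limit in \eqref{eq:Gamma} exists. We obtain, almost surely for all $h\in\N$ and $t\in O_J$,
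\begin{equation}\label{eq:Ch}
C_h(t)=\int_0^h\!\int_{E^\delta}A(t,x)e^{-\theta r\Phi'(x)^2}dx\,dr,\qquad A=\sum_{q=1}^2(gf_q'^2)(X)\,k^{2q+4}\ge0 .
\end{equation}
We have $|\Phi'|\ge1$ on $E^\delta$ and $|\Phi'|=1$ on $x_0+\delta E_*$. Therefore
\[
e^{-\theta(h+1)}\int_{x_0+\delta E_*}A(t,x)\,dx\le C_{h+1}(t)-C_h(t)\le e^{-\theta h}\int_{E^\delta}A(t,x)\,dx .
\]
The upper bound gives $\Theta_\delta(t)\ge\theta$. The identity $2g'f_1'-f_2'=g'^3$ shows that $A(t,x)>0$ whenever $k(x)(gg')(X(t,x))\neq0$. If $(gg')(X(t,x_0+\delta y_*))\ne0$, then continuity and Lemma \ref{lem:kernel}(ii) make the integral on the left positive, and $\Theta_\delta(t)=\theta$ follows.
\end{proof}

\subsection{Proof of the main theorems}\label{sec:proofmain}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Under (S1) we have $O_J=(0,T)$, so Proposition \ref{prop:spot} gives $\theta_\delta^\circ\ge\theta$. Let $x_*=x_0+\delta y_*$. On $G(x_*)$ the function $g^2$ is not constant on the interval $\{X(t,x_*):0<t<T\}$. Hence its derivative $2gg'$ is nonzero at $X(t,x_*)$ for some $t\in(0,T)$, and by continuity for a rational $t$. For this $t$ we have $\Theta_\delta(t)=\theta$. The last assertion follows from \eqref{eq:G}.
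\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:median}]
Let $\delta\to0$ along an arbitrary sequence, and write $g=\sigma^2$. Every compact interval with rational endpoints that is disjoint from $\mathcal N$ is admissible. We discard the null sets of Propositions \ref{prop:moments} and \ref{prop:spot} for all these intervals and all $\delta$ in the sequence. By Lemma \ref{lem:atoms}, the countability of $\mathcal N$ and Fubini's theorem, we may also assume that $\sigma(X(t,x_0))=0$ for almost every $t$ with $X(t,x_0)\in\mathcal N$. The rest of the argument is pathwise.

By continuity, $Q_\delta(t)\to g(X(t,x_0))\|K\|^2_{L^2(\R)}$, and $Q_\delta(t)$ is bounded uniformly in $\delta$ and $t$. For almost every $t$ with $X(t,x_0)\in\mathcal N$ this gives $\kappa_\delta(t)\to\kappa(t):=0$.

Now let $t\in(0,T)$ and $u=X(t,x_0)\notin\mathcal N$. One of the chosen intervals $J$ contains $u$ in its interior, and $t\in O_J$ for all small $\delta$. By \eqref{eq:moments},
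\[
\kappa_\delta(t)\to\kappa(t):=g(u)\min\big(\|K\|^2_{L^2(\R)},\,g'(u)^2\|K\|^4_{L^4(\R)}\big).
\]
If $\kappa(t)>0$, then $(gg')(X(t,x_0+\delta y_*))\neq0$ for small $\delta$, and so $\Theta_\delta(t)=\theta$ by Proposition \ref{prop:spot}. Dominated convergence yields
\[
\int_0^T\kappa_\delta(t)\,dt\to\int_0^T\kappa(t)\,dt,\qquad\int_0^T\kappa_\delta(t)\one(\Theta_\delta(t)\ne\theta)\,dt\to0 .
\]

A continuous function on an interval whose derivative vanishes off a countable set is constant. On $G(x_0)$ there is therefore some $t\in(0,T)$ with $u=X(t,x_0)\notin\mathcal N$ and $g'(u)\ne0$. As $g\ge0$, this forces $g(u)>0$. The same holds for nearby times, so $\int_0^T\kappa(t)\,dt>0$. For all small $\delta$ the value $\theta$ then carries more than half of the total weight, and $\bar\theta_\delta=\theta$. Thus the indicator of $G(x_0)\cap\{\bar\theta_\delta\ne\theta\}$ tends to zero almost surely along the sequence.
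\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Let
\[
\mathcal V=\|K\|_{L^2(\R)}\int_0^T\!\int_0^T|\sigma(X(t,x_0))-\sigma(X(s,x_0))|\,ds\,dt,
\]
so that $\{\mathcal V>0\}=G(x_0)$. The triangle inequality and (H) give
\[
\E|\mathcal V_\delta-\mathcal V|\le2T\int_0^T\E\big\|\big(\sigma(X(t))-\sigma(X(t,x_0))\big)k\big\|\,dt\lesssim\delta^{\beta_\sigma\beta_x}=o(\eps_\delta).
\]
Since $\eps_\delta\to0$, the symmetric difference of $\{\mathcal V_\delta>\eps_\delta\}$ and $G(x_0)$ has probability tending to zero. Together with Theorem \ref{thm:median}, this shows that with probability tending to one
\[
\check\theta_\delta-\theta=\one_{G(x_0)^c}(\theta_\delta^\star-\theta).
\]
Stable convergence is preserved under multiplication by a fixed indicator, so \eqref{eq:JR} and this identity give the first two assertions. For strictly multiplicative $\sigma$, \eqref{eq:G} shows that $G(x_0)=\{T^\star>0\}$ up to a null set.
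\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:additive}]
Both $k$ and $\ell$ are test functions as in Assumption (X). They are linearly independent, because $K''=cK$ has no nonzero solution of compact support. So $(\langle X,k\rangle,\langle X,\ell\rangle)$ is a nondegenerate planar Brownian motion plus the integral of a continuous adapted drift. The law $\mathbb W$ of this Brownian motion, including its starting point, does not depend on $\theta$.

Switch off the drift when its modulus first reaches $R$. By Girsanov's theorem the resulting law is equivalent to $\mathbb W$. The modified and the original process agree on events increasing to $\Omega$ as $R\to\infty$, so the law of the data is absolutely continuous with respect to $\mathbb W$. At most countably many level sets of an estimator can have positive $\mathbb W$-measure.
\end{proof}

\section{A covariation formula for nonlinear functionals of stochastic convolutions}\label{sec:cov}

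Let $v$ be a bounded predictable field and $Y=Y^v$ as in \eqref{eq:Y}. The classical It\^o formula does not apply to $\int f(Y(t,x))\phi(x)\,dx$. We compute its covariations directly. The error bound is uniform over the unit ball of $L^2(\Lambda)$, which allows $\phi$ to oscillate on the spatial scale $\tau^{1/2}$ of the time increments.

\begin{theorem}\label{thm:cov}
Let $0<a<b\le T$, let $I\subset(a,b)$ be a compact interval and let $D\subset\Lambda$ be compact. Assume
\begin{equation}\label{eq:V}
\|v(r,y)-v(s,x)\|_4\lesssim|r-s|^{1/8}+|x-y|^{1/4},\qquad r,s\in[a,b],\ x\in D,\ y\in\Lambda .
\end{equation}
For $i=1,2$ let $f_i\in C^2(\R)$ have bounded first and second derivatives, let $\phi_i\in L^2(\Lambda)$ vanish outside $D$, and put
\[
F_i(t)=\int_\Lambda f_i(Y(t))\phi_i\,dx,\qquad w_i(t)=v(t)f_i'(Y(t))\phi_i .
\]
There are $C,\tau_0>0$, not depending on $\phi_1,\phi_2$, such that for $0<\tau\le\tau_0$
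\[
\E\Big|\int_I\nabla_\tau F_1\,\overline{\nabla_\tau F_2}\,dt-\int_I\int_0^\tau\langle S(r)w_1(t),w_2(t)\rangle\,dr\,dt\Big|\le C\tau^{33/32}\|\phi_1\|\|\phi_2\| .
\]
\end{theorem}

For $t\in I$ put
\[
\eta=\tau^{3/4},\qquad s=t-\eta,\qquad s'=t-\tau^{1/2},
\]
and take $\tau_0\le1$ so small that always $a\le s'$ and $t+\tau\le b$. For $t'\in\{t,t+\tau\}$ let
\[
Z(t',x)=\int_s^{t'}\!\int_\Lambda p_{t'-r}(x,y)\,W(dr,dy).
\]
This Gaussian field is independent of $\F_s$. We write $\nabla$ for the difference between the values at $t'=t+\tau$ and $t'=t$, with $s$ held fixed. All constants below are uniform in $\tau\le\tau_0$, $t\in I$ and $x\in D$.

\begin{lemma}\label{lem:lin}
With $N_i(t)=\int_\Lambda w_i(s,x)\nabla Z(x)\,dx$ we have
\[
\|\nabla_\tau F_i(t)-N_i(t)\|_2\lesssim\tau^{17/32}\|\phi_i\| .
\]
\end{lemma}

\begin{proof}
We drop the index $i$. By linearity we may assume that $\phi$ is real with $\|\phi\|=1$.

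\emph{Kernel bounds.} The method of images gives $c>0$ such that, for $0<u\le2T$,
\[
p_u(x,y)+u|\partial_up_u(x,y)|\lesssim\bar p_u(x-y),\qquad\bar p_u(z)=u^{-1/2}e^{-cz^2/u}.
\]
So the increment kernel $d_u=p_u-\one(u>\tau)p_{u-\tau}$ satisfies $|d_u(x,y)|\lesssim\bar d_u(x-y)$, where
\[
\bar d_u=\bar p_u+\one(u>\tau)\bar p_{u-\tau}\quad(u\le2\tau),\qquad\bar d_u=(\tau/u)\bar p_u\quad(u>2\tau).
\]
We have $\|\bar p_u\|_{L^1}\lesssim1$ and $\|\bar p_u\|_{L^2}^2\lesssim u^{-1/2}$. For $u\le2\eta$, multiplying $\bar p_u$ by $\psi(z)=\eta^{1/8}+|z|^{1/4}$ changes both norms by a factor $O(\eta^{1/8})$. Integration in $u$ gives
\begin{gather}
\int_0^{2\eta}\|\psi\bar p_u\|_{L^2}^2\,du\lesssim\eta^{3/4},\qquad
\int_0^{2\eta}\|\psi\bar d_u\|_{L^2}^2\,du\lesssim\eta^{1/4}\tau^{1/2},\label{eq:k1}\\
\int_0^{2\eta}\|\psi\bar d_u\|_{L^1}^2\,du\lesssim\eta^{1/4}\tau,\label{eq:k2}\\
\int_{\zeta+\tau}^{\infty}\|\bar d_u\|_{L^2}^2\,du\lesssim\tau^2\zeta^{-3/2},\qquad
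\int_{\zeta+\tau}^{\infty}\|\bar d_u\|_{L^1}^2\,du\lesssim\tau^2\zeta^{-1}\qquad(\zeta\ge\tau).\label{eq:k3}
\end{gather}

\emph{Conditionally Gaussian approximation.} For $\zeta\in\{\eta,\tau^{1/2}\}$ let
\[
m_\zeta(x)=\E[\nabla Y(x)\,|\,\F_{t-\zeta}]=\nabla_\tau S(t)X_0(x)+\int_0^{t-\zeta}\!\!\int_\Lambda d_{t+\tau-r}(x,y)v(r,y)\,W(dr,dy).
\]
The first term is $O(\tau)$ because $t\ge a$. The inequalities of Burkholder and Minkowski give $\|\iint\Xi\,dW\|_4^2\lesssim\iint\|\Xi(r,y)\|_4^2\,dy\,dr$ for predictable $\Xi$. By \eqref{eq:k3}, therefore,
\begin{equation}\label{eq:m}
\|m_\zeta(x)\|_4\lesssim\tau\zeta^{-3/4}.
\end{equation}
Define $\tilde Y(t',x)=\E[Y(t',x)\,|\,\F_s]+v(s,x)Z(t',x)$. Then $\nabla\tilde Y=m_\eta+v(s)\nabla Z$ and
\[
(Y-\tilde Y)(t',x)=\int_s^{t'}\!\int_\Lambda p_{t'-r}(x,y)\big(v(r,y)-v(s,x)\big)\,W(dr,dy).
\]
In this integral $\|v(r,y)-v(s,x)\|_4\lesssim\psi(x-y)$ by \eqref{eq:V}. From \eqref{eq:k1} and \eqref{eq:holder} we get, at each $x\in D$,
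\begin{equation}\label{eq:pointwise}
\begin{aligned}
\|Y(t')-\tilde Y(t')\|_4&\lesssim\eta^{3/8},&\qquad\|\nabla Y-\nabla\tilde Y\|_4&\lesssim\eta^{1/8}\tau^{1/4},\\
\|\tilde Y(t')-Y(s)\|_4&\lesssim\eta^{1/4},&\|\nabla Y\|_4&\lesssim\tau^{1/4}.
\end{aligned}
\end{equation}

\emph{Decomposition.} Put $f_x(u)=f(u)-f'(Y(s,x))u$, so that
\begin{equation}\label{eq:fx}
|f_x'(u)|\lesssim|u-Y(s,x)| .
\end{equation}
With $\mathcal R(x)=\nabla[f_x(Y(\cdot,x))]$ and $\tilde{\mathcal R}(x)=\nabla[f_x(\tilde Y(\cdot,x))]$ we have
\begin{align*}
\nabla F-N&=\langle f'(Y(s))m_\eta,\phi\rangle+\langle f'(Y(s))(\nabla Y-\nabla\tilde Y),\phi\rangle+\langle\mathcal R-\tilde{\mathcal R},\phi\rangle+\langle\tilde{\mathcal R},\phi\rangle\\
&=:T_1+T_2+T_3+T_4 .
\end{align*}
Since $\|\phi\|_{L^1}\lesssim1$, an $L^2(\PP)$-bound that is uniform in $x\in D$ carries over to the integral against $\phi$.

(i) In $T_1$, replacing $f'(Y(s))$ by $f'(Y(s'))$ costs $O(\tau^{1/8}\cdot\tau\eta^{-3/4})=O(\tau^{9/16})$ in $L^2(\PP)$, by \eqref{eq:holder} and \eqref{eq:m}. Next, $\|\langle f'(Y(s'))m_{\sqrt\tau},\phi\rangle\|_2\lesssim\tau^{5/8}$ by \eqref{eq:m}. The difference $m_\eta-m_{\sqrt\tau}$ is a stochastic integral over $[s',s]$, and $f'(Y(s'))$ is bounded and $\F_{s'}$-measurable. The stochastic Fubini theorem, It\^o's isometry, Young's inequality and \eqref{eq:k3} yield
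\[
\|\langle f'(Y(s'))(m_\eta-m_{\sqrt\tau}),\phi\rangle\|_2^2\lesssim\int_{\eta+\tau}^\infty\big\|\bar d_u*|\phi|\big\|_{L^2}^2\,du\lesssim\tau^2\eta^{-1}=\tau^{5/4}.
\]
Thus $\|T_1\|_2\lesssim\tau^{9/16}$.

(ii) In the same way, $T_2$ is the stochastic integral over $[s,t+\tau]\times\Lambda$ of
\[
(r,y)\mapsto\int_Dd_{t+\tau-r}(x,y)\big(v(r,y)-v(s,x)\big)f'(Y(s,x))\phi(x)\,dx .
\]
The $L^2(\PP)$-norm of this integrand is at most a multiple of $((\psi\bar d_{t+\tau-r})*|\phi|)(y)$. By Young's inequality and \eqref{eq:k2}, $\|T_2\|_2\lesssim\eta^{1/8}\tau^{1/2}=\tau^{19/32}$.

(iii) Write $\mathcal R=\mathcal A\,\nabla Y$ with $\mathcal A=\int_0^1f_x'(Y(t)+z\nabla Y)\,dz$, and likewise $\tilde{\mathcal R}=\tilde{\mathcal A}\,\nabla\tilde Y$. Since $f''$ is bounded, \eqref{eq:pointwise} and \eqref{eq:fx} give $\|\mathcal A-\tilde{\mathcal A}\|_4\lesssim\eta^{3/8}$ and $\|\tilde{\mathcal A}\|_4\lesssim\eta^{1/4}$. From
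\[
\mathcal R-\tilde{\mathcal R}=(\mathcal A-\tilde{\mathcal A})\nabla Y+\tilde{\mathcal A}(\nabla Y-\nabla\tilde Y)
\]
we obtain $\|T_3\|_2\lesssim\eta^{3/8}\tau^{1/4}=\tau^{17/32}$.

(iv) We bound the conditional mean of $T_4$. The variance of $Z(t',x)$ is $\varsigma(t')^2=\int_0^{t'-s}p_{2r}(x,x)\,dr$. By the eigenfunction expansion, $r\mapsto p_r(x,x)$ is decreasing, so
\[
0\le\nabla\varsigma\le\frac{\nabla(\varsigma^2)}{\varsigma(t)}\le\frac{\tau\,p_{2\eta}(x,x)}{(\eta\,p_{2\eta}(x,x))^{1/2}}\lesssim\tau\eta^{-3/4}.
\]
Let $\xi$ be standard normal and independent of $\F_s$, and put
\[
\hat Y(t')=\E[Y(t',x)\,|\,\F_s]+v(s,x)\varsigma(t')\xi .
\]
For each $t'$, the variables $\hat Y(t')$ and $\tilde Y(t',x)$ have the same conditional law given $\F_s$. Hence $\E[\tilde{\mathcal R}(x)\,|\,\F_s]=\E[\nabla f_x(\hat Y)\,|\,\F_s]$ and $\|\hat Y(t')-Y(s,x)\|_4\lesssim\eta^{1/4}$. Moreover, $\|\nabla\hat Y\|_4\lesssim\tau\eta^{-3/4}$ by \eqref{eq:m} and the bound on $\nabla\varsigma$. With \eqref{eq:fx} we conclude that
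\[
\|\E[T_4\,|\,\F_s]\|_2\lesssim\eta^{1/4}\tau\eta^{-3/4}=\tau^{5/8}.
\]

(v) For the conditional variance we use the Gaussian Poincar\'e inequality \cite[Section 5.5]{Bo}. It bounds the variance of a Lipschitz, G\^ateaux differentiable function of a Gaussian vector in a Hilbert space by the operator norm of the covariance times the expected squared norm of the gradient. The covariance operator $\int_0^{t'-s}S(2r)\,dr$ of $Z(t')$ has norm at most $2\eta$. Given $\F_s$, the integral $\int f_x(\tilde Y(t',x))\phi(x)\,dx$ is such a function of $Z(t')$, with gradient $x\mapsto f_x'(\tilde Y(t',x))v(s,x)\phi(x)$. Applying the inequality for both values of $t'$ and using \eqref{eq:pointwise} and \eqref{eq:fx}, we get
\[
\|T_4-\E[T_4\,|\,\F_s]\|_2\lesssim\eta^{1/2}\eta^{1/4}=\tau^{9/16}.
\]
The smallest exponent in (i)--(v) is $17/32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
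Let $\|\phi_1\|=\|\phi_2\|=1$. The covariance operator of $\nabla Z$ is
\[
\mathcal C=\int_0^\tau S(2r)\,dr+(\mathrm{Id}-S(\tau))^2\int_0^\eta S(2r)\,dr .
\]
On an eigenfunction of $-\theta\Delta$ with eigenvalue $\lambda>0$ it acts as multiplication by
\[
\frac{1-e^{-\lambda\tau}}{\lambda}-\frac{(1-e^{-\lambda\tau})^2e^{-2\lambda\eta}}{2\lambda}.
\]
So $\mathcal C$ has norm at most $\tau$, and it differs from $\int_0^\tau S(r)\,dr$ by at most $\tau^2/\eta=\tau^{5/4}$ in norm. Given $\F_s$, the variables $N_i(t)$ are centred Gaussian, and $\|w_i(s)\|\lesssim1$. Therefore $\|N_i(t)\|_4\lesssim\tau^{1/2}$ and
\[
\E\big[N_1(t)\overline{N_2(t)}\,\big|\,\F_{t-\eta}\big]=\Psi(t-\eta)+O(\tau^{5/4}),\qquad\Psi(t)=\int_0^\tau\langle S(r)w_1(t),w_2(t)\rangle\,dr .
\]

By Lemma \ref{lem:lin} and the Cauchy--Schwarz inequality, replacing $\nabla_\tau F_1\overline{\nabla_\tau F_2}$ by $N_1\overline{N_2}$ costs $O(\tau^{33/32})$ in $L^1(\PP)$. The variable
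\[
\Xi(t)=N_1(t)\overline{N_2(t)}-\E\big[N_1(t)\overline{N_2(t)}\,\big|\,\F_{t-\eta}\big]
\]
is $\F_{t+\tau}$-measurable and centred given $\F_{t-\eta}$, with $\|\Xi(t)\|_2\lesssim\tau$. Its values at times more than $2\eta$ apart are thus uncorrelated, and $\|\int_I\Xi(t)\,dt\|_2\lesssim\tau\eta^{1/2}$. Finally, $|\Psi|\lesssim\tau$, so a shift of the integration variable gives $|\int_I(\Psi(t-\eta)-\Psi(t))\,dt|\lesssim\tau\eta$. All these errors are $O(\tau^{33/32})$.
\end{proof}

\end{document}
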